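\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Gp}{G_{\mathrm{p}}}
\newcommand{\Esd}{E_{\mathrm{sd}}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\begin{document}

\title{Exact Strong Converse Exponents for the Asymmetric Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Outside the capacity region of a broadcast channel, the probability that both receivers decode correctly decays exponentially. The best exponent over all codes is determined here for the asymmetric broadcast channel, at every rate pair, when the outputs are conditionally independent given the input or the channel is physically degraded. The exponent has a single-letter form and is attained by superposition coding. The converse holds at every blocklength without a prefactor, and in the degraded case it also holds with feedback. For private messages, the exponent is found near the capacity region of strictly less noisy channels in these two classes, and at all rates for semi-deterministic channels. Finally, it is shown that the assumption on the joint law of the outputs cannot be dropped. On a stochastically degraded channel with correlated noises, a hashing scheme beats the formula at rates arbitrarily close to the capacity region.
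\end{abstract}

\begin{IEEEkeywords}
Broadcast channels, Degraded message sets, Strong converse exponent, Superposition coding, Feedback.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background and Related Works}
In the asymmetric broadcast channel (ABC), one receiver wants a private message $m_1$ and a common message $m_2$, and the other wants only $m_2$. K\"orner and Marton~\cite{KM77} found its capacity region and showed that Cover's superposition coding~\cite{Cover72} achieves it. Inside this region, achievable error exponents were given by K\"orner and Sgarro~\cite{KS80}. Averbuch and Merhav~\cite{AM18} computed the exact exponents of the superposition ensemble, and Cao and Tan~\cite{CT} did so for decoders with an erasure option.

This paper concerns rates outside the region, where the quantity of interest is the decay rate of the probability of correct decoding. For a single user, this \emph{strong converse exponent} is classical. Arimoto~\cite{Arimoto73} proved a lower bound and Dueck and K\"orner~\cite{DK79} obtained the exact value. Csisz\'ar and K\"orner~\cite{CK82} showed that feedback does not change it. Joudeh and Tan~\cite{JT26} recently described its behavior at high rates.

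Less is known for broadcast channels. Strong converses were proved by the blowing-up method~\cite{AGK76,KM77}. Liu, van Handel and Verd\'u~\cite{LHV} sharpened them for degraded channels to a remainder of order $\sqrt n$, and Tan~\cite{Tan26} found the exact second-order region of the Gaussian channel. The closest works to ours are those of Oohama, who derived explicit lower bounds on the exponent for the degraded channel~\cite{Oohama15}, for the degraded channel with feedback~\cite{OohamaFB}, and for the ABC~\cite{Oohama16}. To our knowledge, none of these bounds has been matched by a coding theorem, and the exact exponent has remained open. In source coding, Takeuchi and Watanabe~\cite{TW} resolved the corresponding question for the Wyner--Ahlswede--K\"orner network.

\subsection{Main Contributions}
We determine the strong converse exponent of the ABC at all rate pairs for the two standard models of the noise: conditionally independent outputs, with arbitrary marginal channels, and physically degraded outputs (Theorem~\ref{th:abc}). This is the broadcast counterpart of the Dueck--K\"orner theorem. In the degraded case, we also show that feedback leaves the exponent unchanged.

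We then let the first receiver decode only its private message (Theorem~\ref{th:private}). For strictly less noisy channels in the two classes, the exponent stays the same near the capacity region. For semi-deterministic channels, we find it at all rates.

Lastly, we give a channel outside the two classes whose exact exponent is strictly smaller than the superposition formula (Theorem~\ref{th:example}).

\subsection{Ideas Used and an Unexpected Gain}
Our approach resembles the treatment of dependence in~\cite{CT}. There, two likelihood sums are dependent because they share cloud centers. Fixing the centers makes them independent, and competing codewords are then counted one layer at a time. There is a parallel in both directions. In the direct part, we count clouds first and satellites second, and the two-layer function of~\cite{CT} reappears with its arguments negated. In the converse, the dependent objects are the two receivers' success events, and what they share is the message pair. For conditionally independent outputs, fixing the pair makes the two output sequences independent \emph{even after conditioning on success}. This allows the K\"orner--Marton auxiliary variable to be used with no loss in the exponent.

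Several tools are borrowed. Conditioning on the success event is the change of measure of Gu and Effros~\cite{GE09} and of Tyagi and Watanabe~\cite{TyW20}, which was used to obtain a tight exponent in~\cite{TW}. Enlarging a good code by dummy messages is due to Dueck and K\"orner~\cite{DK79}.

The unexpected gain appears when the noises are correlated in other ways. Suppose that the weak receiver guesses part of $m_2$ by hashing its own noise. Whenever the guess is right, the strong receiver, which decodes $m_2$, learns the hash and can use it to remove its own noise. A single lucky event then pays for two excess rates. This mechanism combines hash-and-forward relaying~\cite{CK07} with broadcasting to a receiver that has side information~\cite{Tuncel06}, although there is no link between the receivers.

\section{Problem Formulation}

\subsection{Notation}
All alphabets are finite and logarithms are natural. We write $[M]=\{1,\dots,M\}$, $|t|_+=\max\{t,0\}$, $Y^i=(Y_1,\dots,Y_i)$ and $Z_i^n=(Z_i,\dots,Z_n)$. A subscript $Q$ on an information measure indicates the underlying distribution, and it is omitted when this is clear. We use the standard estimates for type classes and the support lemma from~\cite{CKbook}.

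\subsection{System Model}
Let $W(y,z|x)$ be a discrete memoryless broadcast channel with marginals $W_\calY$ and $W_\calZ$. We say that $W$ has \emph{conditionally independent outputs} if
\begin{equation}\label{eq:CI}
W(y,z|x)=W_\calY(y|x)\,W_\calZ(z|x),
\end{equation}
and that it is \emph{physically degraded} if, for some channel $T$,
\begin{equation}\label{eq:PD}
W(y,z|x)=W_\calY(y|x)\,T(z|y).
\end{equation}
It is \emph{stochastically degraded} if $W_\calZ=W_\calY T$ for some $T$. It is \emph{semi-deterministic} if $Y=f(X)$, in which case~\eqref{eq:CI} holds.

We call $W$ \emph{strictly less noisy} if $I(U;Y)>I(U;Z)$ for every Markov chain $U-X-(Y,Z)$ with $I(U;Z)>0$. This holds, for example, if $W_\calZ=W_\calY T$ and some column of $T$ has no zero entry. Indeed, $T$ is then a nontrivial erasure channel followed by another channel.

An $(n,M_1,M_2)$ code consists of codewords $x^n(m_1,m_2)$ and decoders $g_1:\calY^n\to[M_1]\times[M_2]$ and $g_2:\calZ^n\to[M_2]$. In a code with \emph{feedback}, the symbol $x_i$ may also depend on $(y^{i-1},z^{i-1})$. In a \emph{private-message} code, $g_1$ outputs only an estimate of $m_1$.

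\subsection{Definitions of Correct-Decoding Probabilities and Exponents}
The message pair $J=(J_1,J_2)$ is uniform on $[M_1]\times[M_2]$. The probability of correct decoding is
\begin{equation}
\Pc:=\Pr\{g_1(Y^n)=J,\ g_2(Z^n)=J_2\}.
\end{equation}
For private-message codes, the first condition is replaced by $g_1(Y^n)=J_1$.

For $R=(R_1,R_2)\in[0,\infty)^2$, let $\Pc^*(n,R)$ be the supremum of $\Pc$ over codes without feedback that have $M_j\ge e^{nR_j}$ for $j=1,2$. The strong converse exponent is
\begin{equation}
G(R):=\lim_{n\to\infty}-\frac1n\ln\Pc^*(n,R).
\end{equation}
The limit exists by Fekete's lemma, since concatenating two codes multiplies their values of $\Pc$. The private-message exponent $\Gp(R)$ is defined in the same way. Clearly $\Gp\le G$.

\section{Main Results and Discussions}
For a distribution $Q$ on $\calU\times\calX\times\calY\times\calZ$, where $\calU$ is any finite set, define
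\begin{align}
D(Q)&:=D(Q_{YZ|UX}\|W|Q_{UX})\nn\\
&\phantom{:}=-H_Q(Y,Z|U,X)-\bbE_Q\ln W(Y,Z|X),\label{eq:D}\\
\beta(Q)&:=R_1-I_Q(X;Y|U),\\
\gamma(Q)&:=R_2-I_Q(U;Z),\\
\sigma(Q)&:=R_1+R_2-I_Q(U,X;Y),\\
\Phi(Q)&:=\big|\gamma(Q)+|\beta(Q)|_+\big|_+ .
\end{align}
Thus $\Phi=\max\{0,\gamma,\beta+\gamma\}$. No Markov condition is imposed on $Q$. Let
\begin{align}
E(R)&:=\min_Q\big[D(Q)+\max\{\Phi(Q),\sigma(Q)\}\big],\label{eq:E}\\
E^\circ(R)&:=\min_Q\big[D(Q)+\Phi(Q)\big],\\
\Esd(R)&:=\min_Q\big[D(Q)+\max\{\Phi(Q),\nn\\
&\qquad\qquad|\gamma(Q)|_++|R_1-H_Q(Y)|_+\}\big].\label{eq:Esd}
\end{align}
Proposition~\ref{prop:eval} below shows that these minima are attained. We denote the capacity region of the ABC by $\calC$.

\subsection{Main Results}

\begin{theorem}\label{th:abc}
For every channel $W$, we have $G(R)\le E(R)$. If $W$ satisfies~\eqref{eq:CI} or~\eqref{eq:PD}, then every code with $M_j\ge e^{nR_j}$ obeys
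\begin{equation}\label{eq:main}
\Pc\le e^{-nE(R)},
\end{equation}
and hence $G(R)=E(R)$ for all $R$. Under~\eqref{eq:PD}, the bound~\eqref{eq:main} also holds for codes with feedback.
\end{theorem}

The proof of Theorem~\ref{th:abc} is given in Section~\ref{sec:pf1}.

\begin{theorem}\label{th:private}
Let $W$ satisfy~\eqref{eq:CI} or~\eqref{eq:PD}.
\begin{enumerate}
\item Every private-message code with $M_j\ge e^{nR_j}$ obeys $\Pc\le e^{-nE^\circ(R)}$. Feedback is allowed under~\eqref{eq:PD}.
\item If $W$ is strictly less noisy, then $\Gp=G=E^\circ=E$ on a relatively open subset of $[0,\infty)^2$ that contains every $R\in\calC$ with $R_2>0$.
\item If $W$ is semi-deterministic, then $\Gp(R)=\Esd(R)$ for all $R$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{th:private} is given in Section~\ref{sec:pf2}.

For the last result, let the input be $x=(a,b)\in\{0,1\}\times[4]$. Let $V$ be uniform on $\mathbb{Z}_3$. Independently, let $S$ be uniform on the three two-element subsets of $[4]$ that contain $b$. The outputs are
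\begin{equation}\label{eq:example}
Y=(a+V \bmod 3,\ b),\qquad Z=(V,S).
\end{equation}
This channel is stochastically degraded, because $Y$ reveals $b$ and the law of $Z$ depends only on $b$.

\begin{theorem}\label{th:example}
For the channel~\eqref{eq:example} and $\theta\in(0,1]$, let $R^\theta=(\theta\ln2,\,(1+\theta)\ln2)$. Then
\begin{equation}
G(R^\theta)=\Gp(R^\theta)=\theta\ln2<E^\circ(R^\theta)\le E(R^\theta).
\end{equation}
As $\theta\to0$, the pair $R^\theta$ tends to $(0,\ln2)\in\calC$.
\end{theorem}

The proof of Theorem~\ref{th:example} is given in Section~\ref{sec:pf3}.

\subsection{Discussion of Main Results}
\begin{itemize}
\item The two terms in~\eqref{eq:E} correspond to two kinds of luck. The term $D(Q)$ is the cost of the channel behaving like $Q_{YZ|UX}$. The other term is the cost of the message pair falling in a subcode that can be decoded under this behavior. The favorable behavior depends on the cloud center $U$ as well as on $X$, so it is not in general a memoryless channel with input $X$.

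\item Taking $U$ constant and $R_2=0$ in~\eqref{eq:E}, and optimizing over the law of $Z$, gives the Dueck--K\"orner exponent of $W_\calY$.

\item Feedback does not enlarge the capacity region of a physically degraded channel~\cite{ElGamal78}. Theorem~\ref{th:abc} shows that it does not improve the strong converse exponent of the ABC either.

\item The main finding of~\cite{CT} is that, for the superposition ensemble with erasure decoding, recovering $m_2$ along with $m_1$ costs nothing in the exponents. Part 2 of Theorem~\ref{th:private} is an analogue for optimal codes just outside the capacity region. Remark~\ref{rem:notfree} shows that the analogue can fail at higher rates.

\item Two cases remain open. We do not determine $G$ for a general joint law $W$, and Theorem~\ref{th:example} shows that~\eqref{eq:E} is not the answer there. We also do not determine $\Gp$ at all rates for channels that are not semi-deterministic. Under~\eqref{eq:CI} or~\eqref{eq:PD}, we know that it lies between $E^\circ$ and $E$.
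\end{itemize}

\section{Evaluating the Exponents}
The exponents above are finite-dimensional optimization problems, and $E$ also has a supporting-hyperplane form.

\begin{proposition}\label{prop:eval}
For every channel $W$, the following hold.
\begin{enumerate}
\item The minima in~\eqref{eq:E}--\eqref{eq:Esd} are attained with $|\calU|\le|\calX||\calY||\calZ|+3$.
\item $E$ is continuous, and $E(R)=0$ if and only if $R\in\calC$.
\item We have
\begin{align}
E(R)=\max_{a,b,c}\big[&(b+c)R_1+(a+b+c)R_2\nn\\
&-F(a,b,c)\big],\label{eq:dual}
\end{align}
where $a,b,c\ge0$, $a+b+c\le1$, and
\begin{align}
F(a,b,c):=\max_Q\big[&(a+b)I(U;Z)+bI(X;Y|U)\nn\\
&+cI(U,X;Y)-D(Q)\big].
\end{align}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:abc}}\label{sec:pf1}

\subsection{Direct Part}\label{sec:direct}
Fix $Q$ with $D(Q)<\infty$, and fix $\delta>0$. Choose types $Q^{(n)}\to Q$ whose supports lie in that of $Q$. Let $\rho_0,\rho_1,\rho_2\ge0$ satisfy
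\begin{equation}\label{eq:rho}
\rho_0+\rho_2\le I(U;Z),\qquad \rho_1\le I(X;Y|U),
\end{equation}
and put $L_j=\lfloor\exp(n|\rho_j-\delta|_+)\rfloor$. We will use two facts about these integers. First, $L_j\ge\frac12e^{n(\rho_j-\delta)}$. Second, for each $\mathcal{S}\subseteq\{0,1,2\}$,
\begin{equation}\label{eq:L}
\prod_{j\in\mathcal{S}}L_j=1\quad\text{or}\quad
\prod_{j\in\mathcal{S}}L_j\le e^{n(\sum_{j\in\mathcal{S}}\rho_j-\delta)}.
\end{equation}

Draw $L_2L_0$ cloud centers $u^n(l_2,l_0)$ independently and uniformly from the type class of $Q^{(n)}_U$. For each center, draw $L_1$ satellites $x^n(l_2,l_0,l_1)$ independently and uniformly from its conditional type class under $Q^{(n)}_{X|U}$.

Suppose that the codeword with index $l=(l_2,l_0,l_1)$ is sent. Let $\mathcal{F}$ be the event that its center, the codeword and the two outputs have joint type $Q^{(n)}$. By the method of types,
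\begin{equation}\label{eq:F}
\Pr\{\mathcal{F}\}\ge e^{-n(D(Q)+o(1))}.
\end{equation}
Define the following enumerators.
\begin{itemize}
\item $\Lambda$ is the number of other centers that have joint type $Q^{(n)}_{UZ}$ with $z^n$.
\item $N$ is the number of other satellites in the true cloud that have joint type $Q^{(n)}_{UXY}$ with their center and $y^n$.
\item For a set $\calA$ of other clouds, $N_\calA$ is the number of satellites in these clouds that have joint type $Q^{(n)}_{UXY}$ with their center and $y^n$.
\end{itemize}

\begin{lemma}\label{lem:enum}
Given any realization of the true center, codeword and outputs in $\mathcal{F}$,
\begin{align}
\bbE[\Lambda]&\le(L_0L_2-1)\,e^{-n(I(U;Z)-o(1))},\label{eq:en1}\\
\bbE[N]&\le(L_1-1)\,e^{-n(I(X;Y|U)-o(1))},\label{eq:en2}\\
\bbE[N_\calA]&\le|\calA|\,L_1\,e^{-n(I(U,X;Y)-o(1))},\label{eq:en3}
\end{align}
uniformly in the realization. In particular, $\bbE[\Lambda]\to0$ and $\bbE[N]\to0$.
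\end{lemma}
\begin{IEEEproof}
The conditioning does not change the law of the other clouds, nor that of the other satellites given the true center. Hence~\eqref{eq:en1} and~\eqref{eq:en2} follow from the sizes of type classes.

For~\eqref{eq:en3}, first fix the centers in $\calA$. Only those having joint type $Q^{(n)}_{UY}$ with $y^n$ contribute, and each of them contributes at most $L_1e^{-n(I(X;Y|U)-o(1))}$ on average. The expected number of such centers is at most $|\calA|e^{-n(I(U;Y)-o(1))}$. Multiplying gives~\eqref{eq:en3}.

The last claim follows from~\eqref{eq:rho} and~\eqref{eq:L}.
\end{IEEEproof}

We now choose the rates. Let $r:=R_1+R_2-\max\{\Phi,\sigma\}$, that is,
\begin{align}
r=\min\{&R_1+R_2,\ R_1+I(U;Z),\nn\\
&I(X;Y|U)+I(U;Z),\ I(U,X;Y)\}\ge0.
\end{align}
With $t:=\min\{I(U;Z),r\}$, set
\begin{equation}
\rho_2=\min\{R_2,t\},\quad \rho_0=t-\rho_2,\quad \rho_1=r-t.
\end{equation}
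Then~\eqref{eq:rho} holds. Moreover, $\rho_2\le R_2$, $\rho_0+\rho_1\le R_1$, and $\rho_0+\rho_1+\rho_2=r\le I(U,X;Y)$.

Let $M_j=\lceil e^{nR_j}\rceil$. Since $L_2\le M_2$ and $L_0L_1\le M_1$, we can identify $l_2$ with a common message and $(l_0,l_1)$ with a private message. The remaining message pairs get arbitrary codewords, which the decoders ignore. Terminal $\calZ$ looks for the unique center with the joint type specified in the definition of $\Lambda$. Terminal $\calY$ looks for the unique index $l$ with the joint type specified in the definition of $N$.

Take $\calA$ to be the set of all other clouds. On $\mathcal{F}$, both decoders are correct if $\Lambda=N=N_\calA=0$. By~\eqref{eq:L} and~\eqref{eq:en3}, $\bbE[N_\calA]\to0$. Thus Lemma~\ref{lem:enum} and Markov's inequality show that the ensemble average of $\Pc$ is at least
\begin{align}
&\frac{L_0L_1L_2}{M_1M_2}\Pr\{\mathcal{F}\}(1-o(1))\nn\\
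&\qquad\ge e^{-n(D(Q)+R_1+R_2-r+3\delta+o(1))}.\label{eq:ach}
\end{align}
Some code does at least as well as the average. Letting $\delta\to0$ and optimizing over $Q$ gives $G\le E$.

\subsection{Converse Part}\label{sec:converse}
Consider a code with $M_j\ge e^{nR_j}$ and $\Pc>0$. For now, it may be an ordinary code or a private-message code. Let $P$ be the law of $(J,Y^n,Z^n)$, and let $\tilde P$ be this law conditioned on correct decoding. \emph{All entropies and expectations of $n$-letter variables in this subsection are taken under $\tilde P$.} Under $\tilde P$, $J_1$ is a function of $Y^n$ and $J_2$ is a function of $Z^n$.

With or without feedback, $P(m,y^n,z^n)$ equals $(M_1M_2)^{-1}\prod_iW(y_i,z_i|x_i)$. Therefore
\begin{equation}\label{eq:split}
-\ln\Pc=D(\tilde P\|P)=\Gamma_1+\Gamma_2,
\end{equation}
where
\begin{align}
\Gamma_1&:=\ln(M_1M_2)-H(J),\\
\Gamma_2&:=-H(Y^n,Z^n|J)-\sum_{i=1}^n\bbE\ln W(Y_i,Z_i|X_i).
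\end{align}
Since $H(J)\le H(J_1)+H(J_2)$ and $H(J_j)\le\ln M_j$, we have
\begin{align}
\Gamma_1&\ge|nR_1-H(J_1)|_++|nR_2-H(J_2)|_+,\label{eq:G1a}\\
\Gamma_1&\ge n(R_1+R_2)-H(J).\label{eq:G1b}
\end{align}

Under $\tilde P$ the channel is no longer memoryless, and its memory may help the decoders. The next lemma shows that any such help, denoted by $s$, is paid for in full in $\Gamma_2$.

\begin{lemma}\label{lem:single}
Assume either~\eqref{eq:CI} and no feedback, or~\eqref{eq:PD} with feedback allowed. Then there exist a distribution $Q$ and a number $s\ge0$ such that
\begin{align}
\Gamma_2&\ge nD(Q)+s,\label{eq:s0}\\
H(J_2)&\le nI_Q(U;Z),\label{eq:s1}\\
H(J)&\le nI_Q(U;Z)+nI_Q(X;Y|U)+s,\label{eq:s2}\\
I(J;Y^n)&\le nI_Q(U,X;Y)+s,\label{eq:s3}\\
H(Y^n)&\le nH_Q(Y).\label{eq:s4}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\tau$ be uniform on $[n]$ and independent of everything else. In each case we define variables $U_i$ and let $Q'$ be the law of
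\begin{equation}
(U,X,Y,Z):=((\tau,U_\tau),X_\tau,Y_\tau,Z_\tau).
\end{equation}
The distribution $Q$ will have the same $(U,X,Y)$ and $(U,Z)$ marginals as $Q'$. Hence $H(Y^n)\le nH(Y)$ and $H(Z^n)\le nH(Z)$ hold under either distribution, which gives~\eqref{eq:s4}.

\emph{Case 1: Conditionally independent outputs.} Given $J=m$, the success event is a condition on $Y^n$ intersected with a condition on $Z^n$. By~\eqref{eq:CI}, $\tilde P(y^n,z^n|m)$ is therefore a function of $(m,y^n)$ times a function of $(m,z^n)$. So $Y^n$ and $Z^n$ are independent given $J$ under $\tilde P$.

Let $U_i=(J_2,Y^{i-1},Z_{i+1}^n)$ and $Q=Q'_{UXY}Q'_{Z|UX}$. The independence just noted gives
\begin{align}
H(Y^n|J)&=\sum_iH(Y_i|J,Y^{i-1},Z_{i+1}^n)\nn\\
&\le\sum_iH(Y_i|U_i,X_i)=nH(Y|U,X).
\end{align}
Applying the chain rule in the reverse order gives, in the same way, $H(Z^n|J)\le nH(Z|U,X)$. Put
\begin{equation}
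s:=nH(Y|U,X)-H(Y^n|J)\ge0.
\end{equation}
Then
\begin{align}
H(Y^n,Z^n|J)&=H(Y^n|J)+H(Z^n|J)\nn\\
&\le nH_Q(Y,Z|U,X)-s.
\end{align}
By~\eqref{eq:CI}, the mean of $\ln W$ depends only on the $(X,Y)$ and $(X,Z)$ marginals, which $Q$ and $Q'$ share. This proves~\eqref{eq:s0}.

Next, $H(J_2)=H(Z^n)-H(Z^n|J_2)$ and
\begin{equation}
H(Z^n|J_2)=\sum_iH(Z_i|J_2,Z_{i+1}^n)\ge nH(Z|U),
\end{equation}
which gives~\eqref{eq:s1}. For~\eqref{eq:s2}, note that
\begin{align}
&H(Y^i,Z_{i+1}^n|J_2)-H(Y^{i-1},Z_i^n|J_2)\nn\\
&\qquad=H(Y_i|U_i)-H(Z_i|U_i).
\end{align}
The sum over $i$ telescopes, and yields the familiar identity
\begin{equation}
H(Y^n|J_2)-H(Z^n|J_2)=nH(Y|U)-nH(Z|U).
\end{equation}
Consequently,
\begin{align}
H(J)&=I(J_2;Z^n)+I(J_1;Y^n|J_2)\nn\\
&=H(Z^n)+nH(Y|U)-nH(Z|U)-H(Y^n|J)\nn\\
&\le nI(U;Z)+nI(X;Y|U)+s.
\end{align}
Finally,~\eqref{eq:s3} follows from~\eqref{eq:s4} and the definition of $s$.

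\emph{Case 2: Physically degraded outputs.} Let $U_i=(J_2,Y^{i-1},Z^{i-1})$. Even with feedback, $(U_i,X_i)$ is a function of $(J,Y^{i-1},Z^{i-1})$. Hence
\begin{equation}
s':=nH_{Q'}(Y,Z|U,X)-H(Y^n,Z^n|J)\ge0,
\end{equation}
and $\Gamma_2=nD(Q')+s'$. Define
\begin{equation}
Q=Q'_{UXY}Q'_{Z|UY},\qquad \kappa=I_{Q'}(X;Z|U,Y),
\end{equation}
and set $s=s'+n\kappa$. The distributions $Q$ and $Q'$ share their $(U,X,Y)$ and $(U,Y,Z)$ marginals. By~\eqref{eq:PD}, they give the same mean to $\ln W$. Also,
\begin{equation}
H_Q(Y,Z|U,X)=H_{Q'}(Y,Z|U,X)+\kappa .
\end{equation}
Thus $D(Q')=D(Q)+\kappa$, and~\eqref{eq:s0} holds with equality.

Inequality~\eqref{eq:s1} follows from
\begin{equation}
H(Z^n|J_2)=\sum_iH(Z_i|J_2,Z^{i-1})\ge nH(Z|U).
\end{equation}
Since $J_1$ is a function of $Y^n$,
\begin{align}
H(J_1|J_2)&=H(Y^n,Z^n|J_2)-H(Y^n,Z^n|J)\nn\\
&=nH_{Q'}(Y,Z|U)-nH_{Q'}(Y,Z|U,X)+s'\nn\\
&=nI(X;Y|U)+n\kappa+s'.
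\end{align}
Adding~\eqref{eq:s1} gives~\eqref{eq:s2}. Lastly,
\begin{align}
H(Z^n|Y^n,J)&=\sum_iH(Z_i|J,Y^n,Z^{i-1})\nn\\
&\le nH_{Q'}(Z|U,X,Y).
\end{align}
Subtracting this from $H(Y^n,Z^n|J)$ shows that $H(Y^n|J)\ge nH(Y|U,X)-s'$. Together with~\eqref{eq:s4} and $s'\le s$, this gives~\eqref{eq:s3}.
\end{IEEEproof}

Substituting~\eqref{eq:s1} in~\eqref{eq:G1a} and~\eqref{eq:s2} in~\eqref{eq:G1b}, we obtain
\begin{equation}\label{eq:G1Phi}
\Gamma_1\ge\max\{0,\,n\gamma,\,n(\beta+\gamma)-s\}\ge n\Phi(Q)-s.
\end{equation}
Now suppose that terminal $\calY$ decodes both messages. Then $H(J)=I(J;Y^n)$, so~\eqref{eq:G1b} and~\eqref{eq:s3} give $\Gamma_1\ge n\sigma(Q)-s$. When these bounds are added to~\eqref{eq:s0}, the term $s$ cancels. By~\eqref{eq:split},
\begin{equation}
-\ln\Pc\ge n\big[D(Q)+\max\{\Phi(Q),\sigma(Q)\}\big]\ge nE(R).
\end{equation}
This completes the proof of Theorem~\ref{th:abc}. \hfill\IEEEQED

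\section{Proof of Theorem~\ref{th:private}}\label{sec:pf2}

\subsection{Part 1}
Lemma~\ref{lem:single} and~\eqref{eq:G1Phi} were proved for private-message codes as well. Combining~\eqref{eq:split},~\eqref{eq:s0} and~\eqref{eq:G1Phi} gives $-\ln\Pc\ge nE^\circ(R)$.

\subsection{Part 2}
By Part 1 and Theorem~\ref{th:abc}, $E^\circ\le\Gp\le G=E$. It suffices to show that $E^\circ=E$ in a neighborhood of each $R\in\calC$ with $R_2>0$.

Suppose not. Then there are rate pairs $R^k\to R$ with $E^\circ(R^k)<E(R^k)$. Let $Q^k$ attain $E^\circ(R^k)$, on the fixed alphabet $\calU$ of Proposition~\ref{prop:eval}. Passing to a subsequence, we may assume that $Q^k\to Q$.

Since $E(R^k)\to E(R)=0$, we have $D(Q)=0$ and $I_Q(U;Z)\ge R_2>0$. The first fact says that $U-X-(Y,Z)$ is a Markov chain with channel $W$. As $W$ is strictly less noisy, $I_Q(U;Y)>I_Q(U;Z)$. By continuity, the same holds for $Q^k$ when $k$ is large. For such $k$, at the rates $R^k$,
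\begin{equation}
\sigma=\beta+\gamma-[I(U;Y)-I(U;Z)]\le\Phi .
\end{equation}
Hence $E(R^k)\le E^\circ(R^k)$, which is a contradiction.

\subsection{Part 3}
For the converse, $H(J_1)\le H(Y^n)\le nH_Q(Y)$ by~\eqref{eq:s4}. Thus~\eqref{eq:G1a} and~\eqref{eq:s1} give
\begin{equation}
\Gamma_1\ge n|\gamma(Q)|_++n|R_1-H_Q(Y)|_+ .
\end{equation}
Together with~\eqref{eq:split},~\eqref{eq:s0} and~\eqref{eq:G1Phi}, this yields $-\ln\Pc\ge n\Esd(R)$.

For the direct part, we add binning of the deterministic output, as in the capacity theorem for this channel~\cite{GP80,Marton79}. Fix $Q$ with $D(Q)<\infty$. Then $Y=f(X)$ under $Q$, so $I(X;Y|U)=H(Y|U)$ and $I(U,X;Y)=H(Y)$. Set
\begin{align}
\rho_2&=\min\{R_2,I(U;Z)\},\\
r_1&=\min\{R_1,\,H(Y),\,H(Y|U)+I(U;Z)-\rho_2\},
\end{align}
and let $\rho_1=\min\{r_1,H(Y|U)\}$ and $\rho_0=r_1-\rho_1$. Then~\eqref{eq:rho} holds, and
\begin{align}
&R_1+R_2-r_1-\rho_2\nn\\
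&\quad=\max\{\beta+\gamma,\ |\gamma|_++|R_1-H(Y)|_+\}.\label{eq:sdloss}
\end{align}
The right side equals the maximum in~\eqref{eq:Esd}.

Generate the codebook of Section~\ref{sec:direct}, let $M_j=\lceil e^{nR_j}\rceil$, and draw an independent uniformly random map $\phi:\calY^n\to[M_1]$. Give the index $l$ the label
\begin{equation}
\big(\phi(f(x^n(l))),\,l_2\big)\in[M_1]\times[M_2],
\end{equation}
where $f$ acts letter by letter. If no other index has the same label, use $x^n(l)$ as the codeword for this message pair. All remaining message pairs get arbitrary codewords. Terminal $\calY$ outputs $\phi(y^n)$, and terminal $\calZ$ decodes as in Section~\ref{sec:direct}.

Fix $l$ and condition on $\mathcal{F}$. Let $\calA$ consist of the other $L_0-1$ clouds with the same $l_2$. The number of other indices with the same $l_2$ and the same output $y^n$ is $N+N_\calA$. Its mean tends to zero by Lemma~\ref{lem:enum} and~\eqref{eq:L}, because $r_1\le H(Y)$. The probability that an index with the same $l_2$ and a different output shares the label is at most $(L_0L_1-1)/M_1$. This also tends to zero, because $r_1\le R_1$. Finally, $\bbE[\Lambda]\to0$.

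Therefore~\eqref{eq:ach} holds with $r=r_1+\rho_2$. By~\eqref{eq:sdloss}, $\Gp\le\Esd$. This completes the proof of Theorem~\ref{th:private}. \hfill\IEEEQED

\begin{remark}\label{rem:notfree}{\em
Far from $\calC$, decoding the common message can have a cost. Take two independent binary symmetric channels with crossover probabilities $0<p_1<p_2<1/2$, and let $R=(0,\ln2)$. Uncoded transmission shows that $\Gp(R)\le-\ln(1-p_2)$.

Let $D_\calY$ and $D_\calZ$ be the conditional divergences of $Q_{Y|UX}$ and $Q_{Z|UX}$ from the two channels, so that $D(Q)\ge D_\calY+D_\calZ$. We have
\begin{align}
D_\calZ+\gamma&=\ln2-H(Z)+I(X;Z|U)-\bbE\ln W_\calZ\nn\\
&\ge-\ln(1-p_2).
\end{align}
Equality requires $Z=X$ almost surely, and then $D_\calZ=-\ln(1-p_2)$. So $E(R)\le-\ln(1-p_2)$ would force $D_\calY=0$ and $\sigma\le0$. These two conditions are incompatible, as $W_\calY$ has capacity less than $\ln2$. Hence $G(R)>\Gp(R)$.}
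\end{remark}

\section{Proof of Theorem~\ref{th:example}}\label{sec:pf3}
In the channel~\eqref{eq:example}, $|\calZ|=18$ and every nonzero value of $W$ or $W_\calZ$ equals $1/9$. Taking $U=X$ uniform shows that $(0,\ln2)\in\calC$.

\subsection{The Exact Exponent}
For any code, ordinary or private-message, terminal $\calZ$ is correct with probability at most
\begin{equation}
\frac1{M_2}\sum_{z^n}\max_{x^n}W_\calZ^n(z^n|x^n)=\frac{2^n}{M_2}.
\end{equation}
Hence $G(R^\theta)\ge\Gp(R^\theta)\ge\theta\ln2$.

For the reverse inequality, let $k=\lceil\theta n\rceil\le n$. The private message is $m_1\in\{0,1\}^k$, and $a^n(m_1)$ is $m_1$ padded with zeros. The common message is $(j,h)\in[2^n]\times[2^k]$. Draw the sequences $b^n(j,h)$ independently and uniformly from $[4]^n$. Draw an independent uniformly random map $\phi:\mathbb{Z}_3^n\to[2^k]$. The encoder sends $(a^n(m_1),b^n(j,h))$.

Terminal $\calZ$ declares $\hat h=\phi(V^n)$. It then looks for the unique $j$ with $b^n(j,\hat h)\in S_1\times\dots\times S_n$.

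Terminal $\calY$ observes $b^n$ and looks for the unique $(j,h)$ with this codeword. Writing $w^n=a^n(m_1)+V^n$ for the rest of its output, it then looks for the unique $m_1'$ with $\phi(w^n-a^n(m_1'))=h$.

Fix the messages, the transmitted codeword and the noise. Both terminals are correct if the following four events occur.
\begin{enumerate}
\item $\phi(V^n)=h$.
\item $\phi(w^n-a^n(m_1'))\ne h$ for all $m_1'\neq m_1$.
\item $b^n(j',h)\notin S_1\times\dots\times S_n$ for all $j'\ne j$.
\item $b^n(j',h')\ne b^n(j,h)$ for all $(j',h')$ with $h'\ne h$.
\end{enumerate}
The $2^k$ points $w^n-a^n(m_1')$ are distinct, and the last two events involve disjoint sets of codewords. So the four events are independent. The first has probability $2^{-k}$. Each of the others has probability at least $(1-1/L)^{L-1}\ge1/e$, with $L=2^k$, $2^n$ and $4^n$, respectively.

Thus some code has $\Pc\ge e^{-3}2^{-k}$, and $G(R^\theta)\le\theta\ln2$.

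\subsection{The Single-Letter Formula Is Larger}
The minimum defining $E^\circ$ is attained, so it suffices to show that no $Q$ satisfies $D(Q)+\Phi(Q)\le\theta\ln2$ at the rates $R^\theta$. Suppose that $Q$ does, and write $X=(A,B)$.

Since $D(Q)$ is finite, $B\in S$ and $Y=(A+V,B)$ almost surely. Therefore $D(Q)=\ln9-H(Z|U,X)$, and
\begin{equation}
I(U;Z)\le\ln18-H(Z|U)=\ln2+D(Q)-I(X;Z|U).
\end{equation}
Using $\Phi\ge\gamma+|\beta|_+$, we get
\begin{equation}
D(Q)+\Phi(Q)\ge\theta\ln2+I(X;Z|U)+|\beta(Q)|_+ .
\end{equation}
It follows that $I(X;Z|U)=0$ and $\beta(Q)\le0$. As $\Phi\ge0$, we conclude that
\begin{equation}\label{eq:contra}
I(X;Y|U)\ge\theta\ln2\ge D(Q).
\end{equation}

Condition on a value $U=u$ of positive probability. Then $X$ and $Z$ are independent. The contributions of $u$ to $I(X;Y|U)$ and to $D(Q)$ are, respectively,
\begin{equation}
i_u=H(Y)-H(V),\qquad d_u=\ln9-H(V,S).
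\end{equation}
There are two cases.
\begin{enumerate}
\item Suppose that $B$ takes at least two values. By independence, every possible $S$ contains all of them. So $S$ is constant and $B$ takes exactly two values. Then $H(Y)\le\ln6$, and $i_u<\ln9-H(V)=d_u$.
\item Suppose that $B$ is constant. Then $H(S)\le\ln3$, so
\begin{equation}
d_u\ge\ln3-H(V)\ge H(A+V)-H(V)=i_u .
\end{equation}
If $i_u=d_u$, then $A+V$ is uniform on $\mathbb{Z}_3$. With $\omega$ a primitive cube root of unity, this gives $\bbE[\omega^A]\,\bbE[\omega^V]=0$. The first factor is nonzero because $A\in\{0,1\}$. Hence $V$ is uniform, and $i_u=0$.
\end{enumerate}
In both cases $i_u\le d_u$, with equality only if $i_u=0$. By~\eqref{eq:contra}, equality must hold for every $u$. Then $I(X;Y|U)=0$, which contradicts~\eqref{eq:contra}. This completes the proof of Theorem~\ref{th:example}. \hfill\IEEEQED

\appendix[Proof of Proposition~\ref{prop:eval}]
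\emph{Part 1.} Each objective depends on $Q$ only through $Q_{XYZ}$ and the four quantities $H(Y|U)$, $H(Z|U)$, $H(Y|U,X)$ and $H(Y,Z|U,X)$. Each of these is an average over $u$ of a continuous function of $Q_{XYZ|U=u}$. The support lemma therefore gives the cardinality bound. For a fixed $\calU$, the distributions with $D(Q)<\infty$ form a compact set on which the objectives are continuous.

\emph{Part 2.} Changing $R$ by $(t_1,t_2)$ changes the objective in~\eqref{eq:E} by at most $|t_1|+|t_2|$, so $E$ is continuous. By Part 1, $E(R)=0$ if and only if there is a Markov chain $U-X-(Y,Z)$ with channel $W$ such that
\begin{align}
R_2&\le I(U;Z),\\
R_1+R_2&\le\min\{I(X;Y|U)+I(U;Z),\ I(X;Y)\}.
\end{align}
This is the description of $\calC$ in~\cite{KM77}.

\emph{Part 3.} The quantity $\max\{\Phi,\sigma\}$ is the maximum of $a\gamma+b(\beta+\gamma)+c\sigma$ over the stated range of $(a,b,c)$. Mix two distributions $Q$ and include the mixing index in $U$. This averages the values of $D$ and $\beta$. The new values of $\gamma$ and $\sigma$ are at most the corresponding averages, by concavity of $H(Z)$ and $H(Y)$. Hence the vectors in $\mathbb{R}^4$ that dominate $(D,\gamma,\beta+\gamma,\sigma)$ for some $Q$ form a convex set. The minimax theorem now allows the minimum and the maximum to be exchanged, which gives~\eqref{eq:dual}. \hfill\IEEEQED

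\end{document}
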